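\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\K{\mathcal{F}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\Sw{\mathrm{Sw}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\title{Undecidable properties of upper cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification.} Primary 13F60, Secondary 03D35, 13F05, 20F10}

\begin{document}

\begin{abstract}
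No algorithm decides whether a seed is totally coprime, whether its upper cluster algebra equals its upper bound, or whether that algebra is factorial. The proof rests on a description of upper cluster algebras without coprimality, in terms of a group of automorphisms. The same description gives an upper cluster algebra of rank four which is not a Krull domain, and so is not an intersection of finitely many Laurent rings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Upper cluster algebras}

The \emph{upper cluster algebra} $\U$ of a seed is the intersection of the Laurent rings of all its clusters. There are usually infinitely many clusters, so any computation has to begin by making this intersection finite. The standard tool is due to Berenstein, Fomin and Zelevinsky \cite[Corollary 1.7]{BFZ05}. If the seed is \emph{totally coprime}, then $\U$ equals the \emph{upper bound} $\U_\x$, which involves only one cluster and its neighbors.

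Matherne and Muller \cite{MM15} built on this an algorithm which presents $\U$ whenever it is totally coprime and finitely generated. More recently, Pompili and Smertnig \cite{PS26} gave algorithms for factoriality and class groups of finite intersections of Laurent rings. Total coprimality holds when the exchange matrix has full rank. In general it is a condition on infinitely many matrices, and \cite[Section 2.4]{MM15} warns that it may be hard to check. This leaves two questions. Can the hypothesis be tested? When it fails, is $\U$ still cut out by finitely many clusters?

\subsection{Undecidability}

Both answers are negative, and the obstruction lies in the ring $\U$ itself.

\begin{thm}\label{thm: main}
There are integers $n\geq m$ and a skew-symmetric $m\times m$ matrix $\sB^0$ with the following property. For each statement below, no algorithm decides that statement for all $n\times m$ exchange matrices with principal part $\sB^0$.
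\begin{enumerate}
\item The seed is totally coprime.
\item $\U=\U_\x$.
\item $\U$ is factorial.
\item $\U$ is a Krull domain.
\item $\U$ is the intersection of the Laurent rings of finitely many clusters.
\item $\U$ is isomorphic, as a ring, to a certain fixed upper cluster algebra.
\end{enumerate}
\end{thm}

The proof starts by determining what replaces the equality $\U=\U_\x$ when coprimality fails. Two opposite columns in any seed determine an involution of $\U$, which we call a \emph{swap}. The swaps generate the \emph{swap group} $\Sw$. Let $\U_\x^+$ be the finite intersection of Laurent rings in which one may mutate any set of equal columns of the initial seed. Call a seed \emph{primitive} if the entries of each column have greatest common divisor $1$.

\begin{thm}\label{thm: structure}
For a primitive skew-symmetric seed,
\[ \U=\bigcap_{\sigma\in\Sw}\sigma(\U_\x^+).\]
Each of the statements $(1)$--$(3)$ above holds if and only if $\Sw$ is trivial. Each of the statements $(4)$ and $(5)$ holds if and only if $\Sw$ is finite.
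\end{thm}

This is proved in Section \ref{section: swap}. In Section \ref{section: doubled} we construct seeds whose swaps, over the entire mutation class, come from the real roots of a Kac--Moody root system which vanish on a given lattice. In Section \ref{section: word} we show that the existence of such a root is undecidable. Section \ref{section: example} gives the example of rank four. We know of no earlier upper cluster algebra shown not to be a Krull domain; the non-Noetherian examples of \cite{Spe13,GHK15} are finite intersections of Laurent rings.

\begin{rem}
Theorem \ref{thm: main} concerns the first of the two hypotheses in \cite{MM15}. We do not settle whether the second, finite generation of $\U$, is decidable.
\end{rem}

\subsection{Earlier work}

Geiss, Leclerc and Schr\"oer \cite{GLS13} observed that cluster variables are irreducible, and that two equal exchange binomials obstruct factoriality. Factoriality was characterized for acyclic seeds in \cite{GELS19} and for upper cluster algebras of full rank in \cite{CKQ24}. Proposition \ref{prop: trivial} uses the ideas of these papers. The comparison of adjacent seeds in Section \ref{section: starfish} extends the codimension two arguments of \cite{BFZ05,GHK15}.

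Kac--Moody Weyl groups were realized by mutations by Inoue, Ishibashi and Oya \cite{IIO21}, and our doubled seeds are a version of their construction with cycles of length two. What we need in addition is control of all the other seeds in the mutation class. The source of undecidability is Mihailova's fiber product \cite{Mih58}. For other decision problems about mutation, see Soukup's hardness results \cite{Sou23} and the rank four algorithm of \cite{AWHJL26}.

\section{Cluster algebras}

\subsection{Seeds}

We follow the conventions of \cite{MM15}; in particular, frozen variables are inverted. A \textbf{seed} is a pair $(\x,\sB)$, in which $\x=(x_1,\dots,x_n)$ freely generates a field $\K$ over $\QQ$ and $\sB$ is an $n\times m$ integer matrix. The first $m$ indices are \emph{mutable} and the rest are \emph{frozen}. The top $m\times m$ block $\sB^0$ is the \emph{principal part}, and we always assume that it is skew-symmetric. We often denote a seed by its cluster $\x$.

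Write $[b]_+=\max(b,0)$. For mutable $k$, set
\[ E_k:=\prod_r x_r^{[\sB_{rk}]_+}+\prod_r x_r^{[-\sB_{rk}]_+},\qquad \hat y_k:=\prod_r x_r^{\sB_{rk}}.\]
The \textbf{mutation} $\mu_k$ replaces $x_k$ by $x_k'=E_k/x_k$, negates row and column $k$, and replaces every other entry by
\begin{equation}\label{eq: mutation}
\sB'_{rj}=\sB_{rj}+[\sB_{rk}]_+[\sB_{kj}]_+-[-\sB_{rk}]_+[-\sB_{kj}]_+.
\end{equation}
By \cite[Proposition 3.9]{FZ07}, for $j\neq k$,
\begin{equation}\label{eq: yhat}
\hat y_j'=\hat y_j\,\hat y_k^{[\sB_{kj}]_+}(1+\hat y_k)^{-\sB_{kj}}.
\end{equation}
The \textbf{upper cluster algebra} and the \textbf{upper bound} are
\[ \U:=\bigcap_{\y}\ZZ[\y^{\pm1}],\qquad \U_\x:=\ZZ[\x^{\pm1}]\cap\bigcap_k\ZZ[(\mu_k\x)^{\pm1}],\]
where $\y$ runs over all seeds obtained from $\x$ by mutations.

Every cluster variable lies in $\U$ \cite[Theorem 3.1]{FZ02}, and its Laurent expansions contain no negative powers of frozen variables \cite[Proposition 11.2]{FZ03}. Mutation is subtraction-free, so the value of a cluster variable at $\x=(1,\dots,1)$ is a positive integer.

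A seed is \emph{coprime} if its columns are pairwise linearly independent, and \textbf{totally coprime} if every seed obtained from it by mutations is coprime. By \eqref{eq: mutation}, mutation preserves the greatest common divisor of each column, so it preserves primitivity. In a primitive seed, $\hat y_k$ belongs to a basis of the group of Laurent monomials. Hence $E_k$ is irreducible in $\ZZ[\x^{\pm1}]$, and $E_j,E_k$ are associates exactly when columns $j,k$ are \emph{parallel}, meaning equal up to sign.

\begin{lemma}\label{lemma: rows}
Suppose two exchange matrices have the same principal part, and their frozen rows are two bases of the same lattice. Then their upper cluster algebras are isomorphic.
\end{lemma}
\begin{proof}
An invertible monomial change of the frozen variables takes each $\hat y_k$ of the first seed to that of the second. By the separation formula \cite[Theorem 3.7]{FZ07}, it takes each cluster variable to the corresponding one, times a Laurent monomial in the frozen variables. It therefore identifies the Laurent rings of corresponding clusters.
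\end{proof}

\subsection{Gradings}

A \textbf{grading} is a vector $d\in\ZZ^m$ with $\sB^0d=0$. It gives degree $d_k$ to each mutable $x_k$, and degree $0$ to the frozen variables. The binomial $E_k$ is then homogeneous of degree
\[ D=\sum_j[\sB_{kj}]_+d_j=\sum_j[-\sB_{kj}]_+d_j.\]
So the cluster $\mu_k\x$ is homogeneous, and its vector of degrees $d'$ has $d'_k=D-d_k$. For $r\neq k$, formula \eqref{eq: mutation} gives
\[ (\sB'd')_r=-\sB_{rk}(D-d_k)+\sum_{j\neq k}\sB_{rj}d_j+\sB_{rk}D=(\sB d)_r.\]
Also $(\sB'd')_k=0=(\sB d)_k$. Therefore
\begin{equation}\label{eq: invariance}
\sB'd'=\sB d.
\end{equation}
It follows that all cluster variables are homogeneous, and that a grading may be specified in any seed. We call a grading \textbf{balanced} if $\sB d=0$. By \eqref{eq: invariance}, this does not depend on the seed.

\subsection{Valuations}\label{section: valuations}

A \emph{valuation of the seed} $\y$ is the $\pi$-adic valuation on $\K$ given by a prime element $\pi$ of $\ZZ[\y^{\pm1}]$. A \textbf{cluster valuation} is a valuation of some seed. Thus $\U$ is the set of elements on which all cluster valuations are non-negative.

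Each $\ZZ[\y^{\pm1}]$ is a localization of $\U$, so the ring of a cluster valuation is the localization of $\U$ at a prime of height one. Hence, if $\U$ is a Krull domain, only finitely many cluster valuations are non-zero on any given element of $\K^*$. We also recall that a finite intersection of Krull domains in $\K$ is a Krull domain.

Since $E_k$ is not a unit of $\ZZ[(\mu_k\x)^{\pm1}]$, a Laurent monomial in $\x$ which lies in $\U$ has non-negative mutable exponents. So the units of $\U$ are, up to sign, the Laurent monomials in the frozen variables, and every mutable cluster variable is irreducible in $\U$.

\section{The swap group}\label{section: swap}

\subsection{Definition}

If columns $u\neq v$ of $\sB^0$ are parallel, then $\sB_{uv}=0$. In this case $\mu_u$ does not change row or column $v$, and $\mu_u$ commutes with $\mu_v$. The \emph{double mutation} at $u,v$ is $\mu_u\mu_v$ followed by the exchange of the labels $u$ and $v$.

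\begin{lemma}\label{lemma: double}
If columns $u,v$ of $\sB^0$ are opposite, the double mutation preserves $\sB^0$. It also preserves every frozen row $r$ with $\sB_{ru}=-\sB_{rv}$.
\end{lemma}
\begin{proof}
Rows $u$ and $v$ are opposite by skew-symmetry. For $r,j\notin\{u,v\}$ with $\sB_{ru}=-\sB_{rv}$, the two corrections to $\sB_{rj}$ in \eqref{eq: mutation} cancel. The remaining entries in question are negated by the mutations and restored by the relabeling.
\end{proof}

\begin{defn}
Suppose columns $u\neq v$ of the whole matrix $\sB$ are opposite in a seed $\x$. Put $E:=E_u=E_v$ and $\xi:=E/(x_ux_v)$. The associated \textbf{swap} is the automorphism $\sigma$ of $\K$ with
\[ \sigma(x_u)=x_v'=\xi x_u,\qquad \sigma(x_v)=x_u'=\xi x_v,\]
which fixes the other variables of $\x$. Its \textbf{root} is the balanced grading $\alpha$ which is $1$ on $x_u,x_v$ and $0$ on the rest of $\x$. The \textbf{swap group} $\Sw$ is generated by the swaps from all seeds in the mutation class.
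\end{defn}

By Lemma \ref{lemma: double}, a swap takes the seed $\x$ to its double mutation. So $\Sw$ permutes the seeds, the cluster variables and the cluster valuations, and it preserves $\U$. If $z\in\K$ is homogeneous for $\alpha$, of degree $\alpha(z)$, then
\begin{equation}\label{eq: swap}
\sigma(z)=\xi^{\alpha(z)}z.
\end{equation}
Since $\alpha(\xi)=-2$, a swap has order two.

\subsection{Upper bounds without coprimality}\label{section: starfish}

In this subsection all seeds are primitive. For a set $S$ of indices with parallel columns, let $\mu_S$ be the product of the commuting mutations $\mu_j$ for $j\in S$. Call $S$ \emph{uniform} if its columns are all equal; the empty set and singletons are uniform. Define
\[ \U_\x^+:=\bigcap_{S\text{ uniform}}\ZZ[(\mu_S\x)^{\pm1}].\]
If $\x$ is coprime, then $\U_\x^+=\U_\x$.

Let $\V_\x$ be the set of all valuations of the seeds $\mu_S\x$ with $S$ uniform. Suppose $S\neq\emptyset$, and let $E$ be its common exchange binomial. The Laurent rings of $\x$ and $\mu_S\x$ agree once $E$ is inverted. So $\mu_S\x$ has just one valuation which is not a valuation of $\x$, namely its $E$-adic valuation. Denote it by $\nu_{\x,S}$.

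\begin{lemma}\label{lemma: adjacent}
Let $S$ be non-empty and uniform in $\x$, and let $\x'=\mu_k\x$. If column $k$ is not parallel to the columns of $S$, then $S$ is uniform in $\x'$ and $\nu_{\x,S}=\nu_{\x',S}$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq: mutation}. Fix $j\in S$, and put $b=\sB_{kj}$ and $\nu=\nu_{\x,S}$. Let $C$ be the Laurent ring in the $x_r$ with $r\notin S$, and write $x_S$ for the remaining variables. Then $E\in C$. Substituting $x_i=E/x_i'$ for $i\in S$ shows that
\[ \nu\Big(\sum_a c_ax_S^a\Big)=\min_a\big(|a|+\ord_E c_a\big)\qquad (c_a\in C).\]
So on $C[x_S]$, the valuation $\nu$ is the order of vanishing along the ideal $(E,x_S)$.

If $b\neq0$, the constant term of $E_k$ as a polynomial in $x_S$ is a monomial. If $b=0$, then $E_k$ is an irreducible element of $C$ not associate to $E$. In both cases $\nu(E_k)=0$. So on the ring $R:=C[x_S][E_k^{-1}]$, the valuation $\nu$ is the order of vanishing along $(1+\hat y_j,x_S)$.

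Column $k$ is not parallel to column $j$ in $\x'$ either, so the same description applies to $\nu_{\x',S}$. It involves the same ring $R$, because $x_kx_k'=E_k$. It remains to compare the ideals. If $b=0$, then $\hat y_j'=\hat y_j$. Otherwise \eqref{eq: yhat} reads
\[ \hat y'_j=\hat y_j(1+\eta)^{-b},\qquad \eta:=\hat y_k^{-b/|b|}.\]
Here $\eta\in x_jR$, and $1+\eta$ is a unit of $R$. Hence $\hat y_j'\equiv\hat y_j$ modulo $x_j$, and the ideals agree.
\end{proof}

\begin{prop}\label{prop: starfish}
For a primitive seed $\x$, the set of cluster valuations is $\Sw\cdot\V_\x$. Consequently $\U=\bigcap_{\sigma\in\Sw}\sigma(\U_\x^+)$.
\end{prop}
\begin{proof}
It suffices to show that $\V_\x\subseteq\Sw\cdot\V_{\x'}$ whenever $\x'=\mu_k\x$, for then $\Sw\cdot\V_\x$ is independent of $\x$. The valuations of $\x=\mu_k\x'$ lie in $\V_{\x'}$ by definition. By Lemma \ref{lemma: adjacent}, we are left with $\nu_{\x,S}$ when column $k$ is parallel to the columns of $S$.

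In this case $\mu_S\x=\mu_{S'}\x'$, where $S'$ is the symmetric difference of $S$ and $\{k\}$. Suppose $u,v\in S'$ have opposite columns in $\x'$. They are still opposite in $\mu_{S'\setminus\{u,v\}}\x'$. The resulting swap fixes $E$ and takes this cluster to $\mu_{S'}\x'$, so it matches the $E$-adic valuations of the two clusters. We may therefore delete $u,v$ from $S'$. Repeating this makes $S'$ uniform in $\x'$, and then the valuation lies in $\V_{\x'}$.
\end{proof}

\subsection{Criteria for $\U$}

\begin{prop}\label{prop: trivial}
For a primitive seed $\x$, the following are equivalent.
\begin{enumerate}
\item $\Sw$ is trivial.
\item $\x$ is totally coprime.
\item $\U=\U_\x$.
\item $\U$ is factorial.
\end{enumerate}
\end{prop}
\begin{proof}
$(1)\Rightarrow(2)$. Two dependent primitive columns are parallel. If they are equal, mutation at one of them makes them opposite. So a non-coprime seed yields a swap.

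$(2)\Rightarrow(3)$. This is \cite[Corollary 1.7]{BFZ05}, and also a case of Proposition \ref{prop: starfish}.

$(3)\Rightarrow(4)$. The Krull domain $\U$ is cut out by the valuations of $\x$ and the $\nu_k:=\nu_{\x,\{k\}}$. Of these, only $\nu_k$ is non-zero on $x_k$, and $\nu_k(x_k)=1$. So $x_k\U=\{f\in\U\mid\nu_k(f)>0\}$ is prime. Inverting the prime elements $x_k$ gives a Laurent ring, so $\U$ is factorial by Nagata's criterion.

$(4)\Rightarrow(1)$. A swap gives an equation $x_ux_u'=x_vx_v'$ between irreducible elements. The variable $x_u$ shares a cluster with each of $x_v$ and $x_v'$, so it is associate to neither.
\end{proof}

The next statement does not need primitivity.

\begin{prop}\label{prop: Krull}
If $\U$ is a Krull domain, then $\Sw$ is finite.
\end{prop}
\begin{proof}
Let $\mathcal N$ be the finite set of cluster valuations which are positive on $x_1\cdots x_m$. Take $\nu\in\mathcal N$, given by a prime $\pi$ of some $\ZZ[\y^{\pm1}]$. Then $\pi$ divides some $x_i$, so it is homogeneous for every grading. After dividing by a Laurent monomial in $\y$ from its support, we may assume that $\pi$ has degree zero for every grading. By \eqref{eq: swap}, it is then fixed by $\Sw$. So every translate of $\nu$ takes the value $1$ on $\pi$, and the orbit of $\nu$ is finite.

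It follows that the subgroup fixing each member of $\mathcal N$ has finite index. An element $\sigma$ of this subgroup permutes the other cluster valuations, all of which vanish on each $x_i$. Hence $\sigma(x_i)=cx_i$ for a unit $c$ of $\U$, and $\sigma^{-1}(x_i)=c^{-1}x_i$. Both are cluster variables, so they are polynomial in the frozen variables and positive at $(1,\dots,1)$. This forces $c=1$, and so $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: structure}]
By Propositions \ref{prop: starfish} and \ref{prop: trivial}, only the last sentence remains. If $\Sw$ is finite, Proposition \ref{prop: starfish} writes $\U$ as the intersection of the Laurent rings of finitely many clusters. Such an intersection is a Krull domain, and Proposition \ref{prop: Krull} closes the circle.
\end{proof}

\begin{rem}
A Noetherian normal domain is a Krull domain. So if $\x$ is primitive and $\U$ is finitely generated, then finitely many clusters cut out $\U$. Given these clusters, \cite[Remark 3.3.2]{MM15} puts $\U$ in the form required by the algorithm of that paper, with no coprimality assumption.
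\end{rem}

\section{Doubled seeds}\label{section: doubled}

This section constructs seeds for which the roots of all swaps can be identified.

\subsection{Definition}

Let $I$ be a finite set, and let $\sA=(a_{ij})_{i,j\in I}$ be a symmetric matrix of non-negative integers with zero diagonal. Write $\Lambda_i$ for the standard basis of $\ZZ^I$. Define involutions $s_i$ of $\ZZ^I$ by
\[ (s_i\lambda)_i=-\lambda_i,\qquad (s_i\lambda)_j=\lambda_j+a_{ij}\lambda_i\quad(j\neq i).\]
They generate a group $W$, the Weyl group of the Cartan matrix $2-\sA$. A \textbf{real root} is a linear form $\lambda\mapsto(w\lambda)_i$ on $\ZZ^I$, with $w\in W$ and $i\in I$. Real roots are primitive, and the negative of a real root is a real root.

Fix a skew-symmetric matrix $(b_{ij})$ with $|b_{ij}|=a_{ij}$.

\begin{defn}
Let $Y\subseteq\ZZ^I$ be a sublattice with a chosen basis. The \textbf{doubled seed} $\sB(\sA,Y)$ has mutable indices $i^+,i^-$ for $i\in I$, and principal part
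\[ \sB_{i^\epsilon,j^\delta}=\epsilon\delta\, b_{ij}.\]
It has two kinds of frozen rows.
\begin{itemize}
\item For each $i\in I$, there is a row with $1$ at $i^+$, $-1$ at $i^-$, and $0$ elsewhere.
\item For each basis vector $\lambda$ of $Y$, there is a row with $\lambda_i$ at every $i^+$ and $0$ at every $i^-$.
\end{itemize}
Its upper cluster algebra is denoted $\U(\sA,Y)$.
\end{defn}

The rows of the first kind make this seed primitive. Columns $i^+$ and $i^-$ of the principal part are opposite, so
\[ \deg x_{i^+}=\deg x_{i^-}=\Lambda_i\]
defines a $\ZZ^I$-valued grading. The binomials $E_{i^\pm}$ have degree $\sum_ja_{ij}\Lambda_j$. Reading off the frozen rows, we see that the balanced gradings are the compositions of $\deg$ with linear forms on $\ZZ^I$ which vanish on $Y$. We identify them with these forms.

By \eqref{eq: swap}, a swap with root $\alpha$ acts on degrees by the reflection
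\begin{equation}\label{eq: reflection}
\gamma(\lambda)=\lambda+\alpha(\lambda)\deg\xi,\qquad \alpha(\deg\xi)=-2.
\end{equation}
In particular, a swap determines its root up to sign.

\begin{lemma}\label{lemma: Weyl}
For every $w\in W$, there is a ring isomorphism $\U(\sA,Y)\cong\U(\sA,w^{-1}Y)$. Every real root which vanishes on $Y$ is the root of a swap.
\end{lemma}
\begin{proof}
Double mutation at $i^+,i^-$ preserves the principal part. If the variables at $j^\pm$ have degree $w\Lambda_j$ for all $j$, then afterwards they have degree $ws_i\Lambda_j$. So for each $w$, a sequence of double mutations reaches a seed $\x_w$ with degrees $w\Lambda_j$.

By Lemma \ref{lemma: double}, the frozen rows of the first kind are unchanged in $\x_w$. Consider the row coming from $\lambda\in Y$, and let $\lambda'_j$ be the sum of its entries at $j^+$ and $j^-$ in $\x_w$. By \eqref{eq: invariance}, $\sum_j\lambda'_jw\Lambda_j=\lambda$, so $\lambda'=w^{-1}\lambda$. Modulo rows of the first kind, this is a row of $\sB(\sA,w^{-1}Y)$. Lemma \ref{lemma: rows} gives the isomorphism.

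The real root $\lambda\mapsto(w^{-1}\lambda)_i$ is $1$ on the variables of $\x_w$ at $i^\pm$, and $0$ on the others. If it vanishes on $Y$, it is balanced. This means that columns $i^+,i^-$ of $\x_w$ are opposite.
\end{proof}

\subsection{Degrees of cluster variables}

Most seeds are not reached by double mutations. To control them, we use the monoid $T\subseteq\ZZ^I$ generated by the degrees of all cluster variables. It turns out to be the set of integer points of the Tits cone. A \emph{descent} replaces $\lambda$ by $s_i\lambda$ for some $i$ with $\lambda_i<0$.

\begin{lemma}\label{lemma: Tits}
$T=W\cdot\NN^I$, and every element of $T$ is carried into $\NN^I$ by finitely many descents.
\end{lemma}
\begin{proof}
Degrees depend only on the principal part, so we may delete the frozen rows. Each pair $i^+,i^-$ then defines a swap $\sigma_i$, with $\xi_i=E_{i^+}/(x_{i^+}x_{i^-})$. Let $z$ be a product of cluster variables, of degree $\lambda$. Then $\sigma_i(z)=\xi_i^{\lambda_i}z$ is a product of cluster variables of degree $s_i\lambda$. So $T$ is stable under $W$, and it contains $\NN^I$.

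At $\x=(1,\dots,1)$, the value of $z$ is a positive integer and the value of $\xi_i$ is $2$. A descent therefore strictly decreases this positive integer. So every sequence of descents ends, and it can only end in $\NN^I$.
\end{proof}

\begin{defn}
The matrix $\sA$ is \textbf{separated} if the following hold.
\begin{itemize}
\item $I$ is partitioned into at least four \emph{blocks}, with $a_{ij}=0$ inside a block and $a_{ij}\geq3$ between different blocks.
\item For all $i\neq j$, there is some $l\notin\{i,j\}$ with $a_{li}\neq a_{lj}$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lemma: faces}
Let $\sA$ be separated, and let $J\subseteq I$ omit at most two indices. For $\lambda\in T$ we have $\sum_{j\in J}\lambda_j\geq0$. If equality holds, then $\lambda$ lies in $\NN^I$ and vanishes on $J$.
\end{lemma}
\begin{proof}
A descent at $i$ changes the sum by $c\lambda_i$, where $c\geq\sum_{j\in J}a_{ij}-2$. Since $J$ meets at least two blocks, $c\geq1$. So each descent strictly decreases the sum, and the claim follows from Lemma \ref{lemma: Tits}.
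\end{proof}

\subsection{Swaps and real roots}

\begin{thm}\label{thm: roots}
If $\sA$ is separated, the roots of the swaps of $\sB(\sA,Y)$ are exactly the real roots which vanish on $Y$.
\end{thm}
\begin{proof}
Let $\alpha$ be the root of a swap, from any seed. It is a primitive linear form vanishing on $Y$. By Lemma \ref{lemma: Weyl}, we only need to show that it is a real root. The swap permutes the cluster variables, so the reflection $\gamma$ in \eqref{eq: reflection} preserves $T$.

We claim that, for each $w\in W$, the numbers $\alpha(w\Lambda_i)$ are all non-negative or all non-positive. Suppose not. After replacing $\gamma$ by $w^{-1}\gamma w$ and $\alpha$ by $\alpha\circ w$, we have $\alpha(\Lambda_i)>0>\alpha(\Lambda_j)$ for some $i,j$. Then $\gamma$ fixes $p\Lambda_i+q\Lambda_j$ for some positive integers $p,q$. Apply Lemma \ref{lemma: faces}, with $J=I\setminus\{i,j\}$, to the two terms on the left of
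\[ p\,\gamma\Lambda_i+q\,\gamma\Lambda_j=p\Lambda_i+q\Lambda_j.\]
It shows that the involution $\gamma$ preserves $\NN\Lambda_i+\NN\Lambda_j$. As $\gamma$ moves $\Lambda_i$, it exchanges $\Lambda_i$ and $\Lambda_j$. This applies to every pair with opposite signs, so $\alpha(\Lambda_l)=0$ for all $l\notin\{i,j\}$. Thus $\gamma$ is the transposition of the coordinates $i$ and $j$. For $l\notin\{i,j\}$, the monoid $T$ now contains
\[ s_l\gamma s_l\Lambda_l=\Lambda_l+(a_{lj}-a_{li})(\Lambda_i-\Lambda_j).\]
Lemma \ref{lemma: faces} with $J=I\setminus\{l\}$ gives $a_{li}=a_{lj}$. This contradicts separatedness and proves the claim.

Each $w\in W$ therefore has a sign. Both signs occur, because $\alpha\circ\gamma=-\alpha$ and $T=W\cdot\NN^I$. So there are $w$ and $i$ such that $w$ and $ws_i$ have opposite signs. For $j\neq i$ we have $ws_i\Lambda_j=w\Lambda_j$, and hence $\alpha(w\Lambda_j)=0$. Since $\alpha$ is primitive, $\alpha(\lambda)=\pm(w^{-1}\lambda)_i$.
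\end{proof}

\section{Encoding a word problem}\label{section: word}

We now construct one separated matrix $\sA$ for which no algorithm decides whether some real root vanishes on a given lattice.

\subsection{The group}

Let $\Omega$ be the free product of seven groups of order two, with generators $r_1,\dots,r_7$. A \emph{reflection} in $\Omega$ is a conjugate of a generator.

\begin{lemma}\label{lemma: group}
There is a quotient $G$ of $\Omega$, defined by finitely many relations $t=t'$ between reflections, whose word problem is undecidable.
\end{lemma}
\begin{proof}
The group $G_0=\langle r_1,r_2,r_3\rangle\times\langle r_4,r_5,r_6\rangle$ contains a product of two free groups of rank two. By Mihailova's theorem \cite{Mih58}, such a product has a finitely generated subgroup $H$ with undecidable membership problem. Choose words $h_1,\dots,h_s$ which generate $H$, and impose
\[ r_ir_jr_i=r_j\quad(1\leq i\leq3<j\leq6),\qquad h_lr_7h_l^{-1}=r_7\quad(1\leq l\leq s).\]
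The result is the amalgamated product $G=G_0*_H(H\times\ZZ/2)$. By the normal form theorem, an element of $G_0$ commutes with $r_7$ if and only if it lies in $H$.
\end{proof}

Let $(t_c,t'_c)$, for $1\leq c\leq k$, list the seven pairs $(r_i,r_i)$ and the pairs from the relations of $G$. These generate the fiber product
\[ \Pi:=\{(g,g')\in\Omega\times\Omega\mid g=g'\text{ in }G\},\]
since the subgroup they generate contains the diagonal and each $(t_ct_c',1)$.

Give $V=\ZZ^7$ the symmetric bilinear form whose matrix has $1$ on the diagonal and $-1$ elsewhere. Its eigenvalues are $2$ and $-5$, so it is non-degenerate. Let $r_i$ act by reflection in the $i$th basis vector. Explicitly, it replaces $v_i$ by $2\sum_{j\neq i}v_j-v_i$. Write $\hgt(v)=\sum_iv_i$ and $v^0=(1,\dots,1)$.

\begin{lemma}\label{lemma: height}
If $\omega\in\Omega$ has reduced length $\ell$, then $\omega v^0$ has positive entries and $\hgt(\omega v^0)\geq7+\ell$.
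\end{lemma}
\begin{proof}
Suppose $v$ has positive entries and $v_i<\sum_{j\neq i}v_j$. Then $r_i$ increases $v_i$ to more than $\sum_{j\neq i}v_j$, after which the supposition holds at every other index. It holds at every index of $v^0$, so the lemma follows by induction.
\end{proof}

Each $t_c$ acts as $v\mapsto v-2(v,\beta_c)\beta_c$, where $\beta_c$ is the image of a basis vector under an element of $\Omega$. Define $\beta'_c$ from $t'_c$ in the same way. The action of $\Omega$ is trivial modulo $2$. So all the numbers $(\beta_c,\beta_d)$ and $(\beta'_c,\beta'_d)$ are odd, and in particular non-zero.

\subsection{The matrix}

Let $I$ consist of blocks $I_1,\dots,I_k$, each a copy of $\{1,\dots,6\}$, and one more block $\{*\}$. Define column vectors in $\ZZ^6$ by
\[ p=e_1-e_5,\quad q=e_5-e_2,\quad p'=e_3-e_5,\quad q'=e_5-e_4,\]
\[ u=p+q,\quad u'=p'+q',\quad z=(1,1,1,1,1,-5)^\top.\]
Put $P=pq^\top+qp^\top$ and $P'=p'q'^\top+q'p'^\top$. The entries of each of $u,u',z$ sum to zero. The vectors $p,q$ have dot product $1$ with $u$, and $0$ with $u'$ and $z$. The vectors $p',q'$ have dot product $1$ with $u'$, and $0$ with $u$ and $z$. Hence
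\begin{equation}\label{eq: projections}
Pu=u,\qquad P'u'=u',\qquad Pu'=P'u=Pz=P'z=0.
\end{equation}

Let $N$ be an integer, chosen below. The matrix $\sA$ is zero inside each block. Between different blocks, it is obtained by adding $N$ to every entry of
\begin{align*}
&-2(\beta_c,\beta_d)P-2(\beta'_c,\beta'_d)P' &&\text{between $I_c$ and $I_d$},\\
&-2\hgt(\beta_c)\,p+2\hgt(\beta'_c)\,p' &&\text{between $I_c$ and $*$}.
\end{align*}
Define a linear map $\Phi:V\oplus V\to\ZZ^I$ by
\[ \Phi(v,v')|_{I_c}=(v,\beta_c)\,u+(v',\beta'_c)\,u',\qquad \Phi(v,v')_*=\hgt(v)-\hgt(v').\]
Choose a positive integer $C$, independent of $N$, such that $|a_{ij}-N|\leq C$ between different blocks, and such that every coordinate of $\Phi(v,v')$ has absolute value at most $C\sum_i(|v_i|+|v'_i|)$. Set $N:=16C+6$.

\begin{lemma}\label{lemma: separated}
The matrix $\sA$ is separated.
\end{lemma}
\begin{proof}
The first condition is clear. Suppose $i,j$ lie in different blocks. We may assume $i\in I_c$, and then any other $l\in I_c$ has $a_{li}=0\neq a_{lj}$. Now suppose $i,j\in I_c$, and choose $d\neq c$. Apart from the constant $N$, the matrix between $I_d$ and $I_c$ is $\kappa P+\kappa'P'$ with $\kappa,\kappa'\neq0$. Its columns are
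\[ \kappa q,\quad -\kappa p,\quad \kappa'q',\quad -\kappa'p',\quad \kappa(p-q)+\kappa'(p'-q'),\quad 0.\]
They are distinct, because $p,q,p',q'$ are linearly independent.
\end{proof}

For a subset $J$ of a block, let $s_J$ be the product of the commuting involutions $s_i$ with $i\in J$. It negates the coordinates in $J$, fixes the rest of that block, and adds $\sum_{i\in J}a_{ij}\lambda_i$ to each coordinate $j$ outside the block. Let $z_c\in\ZZ^I$ equal $z$ on $I_c$ and zero elsewhere.

\begin{lemma}\label{lemma: simulate}
We have $s_{I_c}\Phi(v,v')=\Phi(t_cv,t_c'v')$ and $s_{I_c}z_d=\pm z_d$.
\end{lemma}
\begin{proof}
The entries of these vectors on $I_c$ sum to zero, so the constant $N$ contributes nothing. The block $I_c$ is negated, as are $(v,\beta_c)$ and $(v',\beta'_c)$. For $d\neq c$, equation \eqref{eq: projections} shows that the block $I_d$ of $\Phi(v,v')$ changes by
\[ -2(v,\beta_c)(\beta_c,\beta_d)\,u-2(v',\beta'_c)(\beta'_c,\beta'_d)\,u'.\]
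The coordinate $*$ changes by $-2(v,\beta_c)\hgt(\beta_c)+2(v',\beta'_c)\hgt(\beta'_c)$. These are the changes produced by $(t_c,t'_c)$. The second formula holds because $z$ is orthogonal to $p,q,p',q'$.
\end{proof}

For $\omega\in\Omega$, define the lattice
\[ Y_\omega:=\ZZ z_1+\dots+\ZZ z_k+\{\Phi(\omega v,v)\mid v\in V\}.\]
The vectors $u,u',z$ are independent and the $\beta'_c$ span $V$. So $Y_\omega$ has a basis consisting of the $z_c$ and the seven vectors obtained from the basis of $V$. By Lemma \ref{lemma: simulate},
\begin{equation}\label{eq: lattices}
s_{I_c}Y_\omega=Y_{t_c\omega t'_c}.
\end{equation}

\subsection{Real roots vanishing on $Y_\omega$}

The elements $s_{I_c}$ simulate the group $\Pi$. We must show that the rest of $W$ creates no further zeros. Say that $\lambda\in\ZZ^I$ \emph{escapes} from a block $X$ if none of its coordinates is zero and
\[ \lambda_j>0,\qquad \lambda_i+\lambda_j>0\qquad\text{for all }i\in X,\ j\notin X.\]

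\begin{lemma}\label{lemma: escape}
Suppose $\lambda$ escapes from $X$. If $J$ is a non-empty subset of a block $X'\neq X$, then $s_J\lambda$ escapes from $X'$.
\end{lemma}
\begin{proof}
Put $\theta=\sum_{j\in J}\lambda_j>0$. Every coordinate of $\lambda$ exceeds $-\theta$. So each coordinate of $s_J\lambda$ outside $X'$ exceeds $-\theta+3\theta$. The coordinates inside $X'$ are non-zero and at least $-\theta$.
\end{proof}

\begin{prop}\label{prop: dichotomy}
If $\omega=1$ in $G$, then $Y_\omega\in W\cdot Y_1$, and infinitely many real roots vanish on $Y_\omega$. If $\omega\neq1$ in $G$, then no real root vanishes on $Y_\omega$.
\end{prop}
\begin{proof}
Suppose $\omega=1$ in $G$. For any $g\in\Omega$, the pair $(g\omega^{-1},g)$ lies in $\Pi$. Let $w_g$ be a product of the $s_{I_c}$ which realizes this pair in Lemma \ref{lemma: simulate}. Then $w_gY_\omega=Y_1$. The coordinate $*$ vanishes on $Y_1$, so the real root $\lambda\mapsto(w_g\lambda)_*$ vanishes on $Y_\omega$. Its value on $\Phi(0,v^0)$ is $-\hgt(gv^0)$, which is unbounded by Lemma \ref{lemma: height}. So there are infinitely many such roots.

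Now suppose $\omega\neq1$ in $G$. Given $w\in W$, we show that no coordinate vanishes identically on $wY_\omega$. Write $w=s_{J_r}\cdots s_{J_1}$, where the $J_l$ are non-empty subsets of blocks and consecutive ones lie in different blocks. If $J_1$ is one of the $I_c$, we use \eqref{eq: lattices} to remove this factor. This replaces $\omega$ by $t_c\omega t_c'$, which is conjugate to $\omega$ in $G$. After repeating, either $r=0$ or $J_1$ is none of the $I_c$.

Put $\psi:=\Phi(\omega v^0,v^0)$ and $e:=\psi_*=\hgt(\omega v^0)-7$. By Lemma \ref{lemma: height}, $e\geq1$, and every coordinate of $\psi$ has absolute value at most $C(14+e)\leq15Ce$. There are three cases.
\begin{itemize}
\item If $r=0$, then each coordinate is non-zero on $\psi$ or on some $z_c$.
\item Suppose $J_1$ is a proper subset of $I_c$. No proper non-empty set of entries of $z$ sums to zero. So we may choose $\lambda=\pm z_c$ with $\sum_{i\in J_1}\lambda_i\geq1$. The coordinates of $s_{J_1}\lambda$ in $I_c$ are non-zero and at least $-5$. The others are at least $N-10C>5$. So $s_{J_1}\lambda$ escapes from $I_c$.
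\item Suppose $J_1=\{*\}$, and take $\lambda=\psi$. The coordinate $*$ of $s_*\lambda$ is $-e$. The others are at least $(N-C)e-15Ce=6e$. So $s_*\lambda$ escapes from $\{*\}$.
\end{itemize}
In the last two cases, Lemma \ref{lemma: escape} shows inductively that $w\lambda$ escapes from the block of $J_r$. In particular, none of its coordinates is zero.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The matrix $\sB(\sA,Y_\omega)$ can be computed from a word for $\omega$. It is primitive, and its size and principal part do not depend on $\omega$. Take $\U(\sA,Y_1)$ as the fixed algebra in statement $(6)$. By Lemma \ref{lemma: separated}, Theorem \ref{thm: roots} applies, and we combine it with Proposition \ref{prop: dichotomy}.

If $\omega=1$ in $G$, there are infinitely many swaps. By Theorem \ref{thm: structure}, statements $(1)$--$(5)$ are false. Statement $(6)$ is true by Lemma \ref{lemma: Weyl}.

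If $\omega\neq1$ in $G$, there are no swaps. By Theorem \ref{thm: structure}, statements $(1)$--$(5)$ are true. Statement $(6)$ is false, because $\U(\sA,Y_1)$ is not factorial.

An algorithm for any one of the six statements would therefore solve the word problem of $G$, contrary to Lemma \ref{lemma: group}.
\end{proof}

\begin{coro}
Among seeds which are not totally coprime, the number of mutations needed to reach a non-coprime seed is not bounded by any computable function of $\sB$.
\end{coro}
\begin{proof}
Such a bound would reduce total coprimality to a finite search.
\end{proof}

\section{Example: $m=n=4$}\label{section: example}

\subsection{The doubled Kronecker quiver}

The seeds of Section \ref{section: word} are large, but an infinite swap group already occurs for the oriented $4$-cycle with double arrows:
\[ \sB=\left[\begin{array}{rrrr} 0&2&0&-2\\ -2&0&2&0\\ 0&-2&0&2\\ 2&0&-2&0\end{array}\right].\]

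\begin{prop}
The upper cluster algebra of $\sB$ is not a Krull domain. In particular, it is not the intersection of finitely many Laurent rings.
\end{prop}
\begin{proof}
There are two swaps in the initial seed. The first multiplies $x_1,x_3$ by $\xi_1$, and the second multiplies $x_2,x_4$ by $\xi_2$, where
\[ \xi_1=\frac{x_2^2+x_4^2}{x_1x_3},\qquad \xi_2=\frac{x_1^2+x_3^2}{x_2x_4}.\]
Give $x_1,x_3$ degree $(1,0)$ and $x_2,x_4$ degree $(0,1)$. The first swap followed by the second acts on degrees by
\[ \lambda\mapsto\lambda+2(\lambda_1+\lambda_2)(1,-1).\]
This has infinite order, so Proposition \ref{prop: Krull} applies.
\end{proof}

\begin{rem}
Four mutable variables are necessary. If $m\leq3$, a cluster algebra $\A$ is acyclic or totally coprime \cite[Proposition 6.1.2]{MM15}. In the first case $\U=\A$ is finitely generated and normal \cite{Mul13,Mul14}, and in the second $\U=\U_\x$. Either way, $\U$ is a Krull domain.
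\end{rem}

\begin{thebibliography}{AWHJL26}

\bibitem[AWHJL26]{AWHJL26} K.~T.~K. Armstrong-Williams, E.~Hirst, B.~Jackson and K.-H. Lee, \emph{Mutation-acyclicity in rank four is decidable but not semialgebraic}, arXiv:2610.36179.

\bibitem[BFZ05]{BFZ05} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005).

\bibitem[CKQ24]{CKQ24} P.~Cao, B.~Keller and F.~Qin, \emph{The valuation pairing on an upper cluster algebra}, J. Reine Angew. Math. \textbf{806} (2024).

\bibitem[FZ02]{FZ02} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[FZ03]{FZ03} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003).

\bibitem[FZ07]{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007).

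\bibitem[GELS19]{GELS19} A.~Garcia Elsener, P.~Lampe and D.~Smertnig, \emph{Factoriality and class groups of cluster algebras}, Adv. Math. \textbf{358} (2019).

\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015).

\bibitem[GLS13]{GLS13} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. \textbf{18} (2013).

\bibitem[IIO21]{IIO21} R.~Inoue, T.~Ishibashi and H.~Oya, \emph{Cluster realizations of Weyl groups and higher Teichm\"uller theory}, Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem[Mih58]{Mih58} K.~A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958).

\bibitem[MM15]{MM15} J.~Matherne and G.~Muller, \emph{Computing upper cluster algebras}, Int. Math. Res. Not. IMRN (2015); numbering as in arXiv:1307.0579.

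\bibitem[Mul13]{Mul13} G.~Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. \textbf{233} (2013).

\bibitem[Mul14]{Mul14} G.~Muller, \emph{$\A=\U$ for locally acyclic cluster algebras}, SIGMA \textbf{10} (2014).

\bibitem[PS26]{PS26} M.~Pompili and D.~Smertnig, \emph{Factoriality and class groups of upper cluster algebras and finite Laurent intersection rings: a computational approach}, arXiv:2601.07520.

\bibitem[Sou23]{Sou23} D.~Soukup, \emph{Complexity of quiver mutation equivalence}, arXiv:2306.03232.

\bibitem[Spe13]{Spe13} D.~E. Speyer, \emph{An infinitely generated upper cluster algebra}, arXiv:1305.6867.

\end{thebibliography}

\end{document}
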